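\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\Bn}{\mathcal{B}_n}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
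\DeclareMathOperator{\re}{Re}

\title[Convex distance inequality for determinantal measures]{Talagrand's convex distance inequality for determinantal measures up to a subpolynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every determinantal measure on $\{0,1\}^n$ with a Hermitian kernel satisfies Talagrand's convex distance inequality with constant $\exp(C(\log n\log\log n)^{2/3})=n^{o(1)}$. No decay or spectral condition is imposed on the kernel, and the measure may be conditioned on the number of points. The constant available so far in this generality was of order $\sqrt n$. In particular, convex $1$-Lipschitz functions of determinantal vectors are subgaussian with variance proxy $n^{o(1)}$.

We also show that the result does not extend to strongly log-concave measures, which may require a constant of order $\sqrt{n/\log n}$.

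The proof compares the covariances between a function and the coordinates at different stages of a random conditioning. It relies on the random oblique projection associated with the kernel and on interpolation slightly above $L^2$.
\end{abstract}

\maketitle

\section{Introduction}
Determinantal measures are a basic model of repulsion between binary random variables. Let us identify the points of $\Bn=\{0,1\}^n$ with subsets of $[n]=\{1,\ldots,n\}$. A probability measure $\pi$ on $\Bn$ is \emph{determinantal} if for some Hermitian matrix $K$ with spectrum in $[0,1]$, called the kernel,
\[
 \pi(\{x\colon x\supset S\})=\det (K_{ij})_{i,j\in S}\quad\text{for all } S\subset[n].
\]
This class contains product measures, random spanning trees, volume sampling, discrete orthogonal polynomial ensembles and occupation numbers of free fermions, see \cite{Ly,HKPV}. It is a principal source of measures with the strong Rayleigh property (SRP) of Borcea, Br\"and\'en and Liggett \cite{BBL}.

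A guiding question in the theory of negative dependence is whether such measures are as well concentrated as product measures. We study it for the convex distance. For $\alpha\in\RR_+^n$ and nonempty $A\subset\Bn$ put
\[
 d_\alpha(x,y)=\sum_i\alpha_i\ind{x_i\ne y_i},\qquad d_T(x,A)=\sup_{|\alpha|\le1}\min_{y\in A}d_\alpha(x,y),
\]
where $|\cdot|$ is the Euclidean norm. Writing $\pi(f)=\int f\,d\pi$, we say that $\pi$ satisfies the \emph{convex distance inequality with constant $\Theta$} if for all nonempty $A\subset\Bn$,
\begin{equation}\label{eq:CDI}
 \pi(A)\,\pi\big(\exp(d_T^2(\cdot,A)/\Theta)\big)\le2.
\end{equation}
Talagrand \cite{Ta} proved this for product measures, with $\Theta=4$ and with $1$ on the right-hand side. The strength of \eqref{eq:CDI} is that the weights $\alpha$ may depend on the point $x$.

\subsection{State of the art}
Pemantle and Peres \cite{PP} showed that under the SRP functions which are $1$-Lipschitz for the Hamming distance $d_H$ are subgaussian with variance proxy $Cn$. Modified log-Sobolev inequalities were later obtained by Hermon and Salez \cite{HS} and, for the larger class of strongly log-concave measures, by Cryan, Guo and Mousa \cite{CGM}. The matrix-valued theory is also well developed, see \cite{KS,KKS,AP} and the recent work of Ercan \cite{Er}.

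Less is known about \eqref{eq:CDI}. It holds under mixing or Dobrushin-type assumptions \cite{Sa,Pa} and for uniform measures on slices of the cube \cite{Ta,SS}. The work closest to ours is that of Adamczak and Polaczyk \cite{AP}. They extended the Pemantle--Peres inequality to every \emph{fixed} distance $d_\alpha$, and they derived \eqref{eq:CDI} from the existence of what they call a stable generator. This is a reversible flip-swap dynamics in which, from every state, each coordinate changes at a rate at most proportional to the modified log-Sobolev constant. By constructing such a generator they proved the following.

\begin{theorem}[Adamczak--Polaczyk \cite{AP}]\label{T:AP}
The law of independent Bernoulli variables conditioned on their sum satisfies \eqref{eq:CDI} with $\Theta=84$, even with $1$ on the right-hand side.
\end{theorem}

They asked which other dynamics are stable. For general determinantal measures the best constant in \eqref{eq:CDI} that we are able to extract from the literature is $\Theta=C\sqrt n$. It follows from \cite{PP} and the trivial bound $d_T^2(x,A)\le d_H(x,A)$.

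\subsection{Our contribution}
We reduce $\sqrt n$ to $n^{o(1)}$ for all determinantal measures, conditioned on their sum or not. We also give an example showing that for strongly log-concave measures the exponent $1/2$ cannot be lowered. Thus our theorem cannot be deduced from log-concavity of the generating polynomial alone.

We do not obtain a dimension-free constant, so Theorem \ref{T:AP} remains stronger in the case it covers. The proof uses the determinantal structure, and it does not settle the problem for general measures with the SRP.

Three ingredients are borrowed. The reduction of concentration to a covariance bound for exponential tilts, by Eldan's stochastic localization \cite{El}, follows Eldan and Shamir \cite{ES}. Conditioning on randomly chosen coordinates is a standard tool, see \cite{HS,CE}. The identities for the random projection in Lemma \ref{L:projection} are variants of known ones \cite{Ly,DW,KL}. The new part is the covariance bound itself, together with the recursive inequality behind it.

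\subsection{Organization of the article}
Section \ref{S:results} contains the concentration results and Section \ref{S:covariance} the covariance estimate from which they follow. The corresponding proofs are given in Sections \ref{S:results-proofs} and \ref{S:covariance-proofs}. The letter $C$ denotes universal constants, whose values may change from line to line.

\section{Concentration for determinantal measures}\label{S:results}
We assume that $n\ge3$ and set
\[
 \Psi_n=\exp\big((\log n\,\log\log n)^{2/3}\big).
\]
Every fixed power of $\Psi_n$ is $n^{o(1)}$. A \emph{conditioned determinantal measure} is a determinantal measure conditioned on an event $\{\sum_ix_i=k\}$ of positive probability. Our main result is the following.

\begin{theorem}\label{T:main}
If $\pi$ is a determinantal or a conditioned determinantal measure on $\Bn$, then for every nonempty $A\subset\Bn$,
\[
 \pi(A)\,\pi\big(\exp(d_T^2(\cdot,A)/\Psi_n^C)\big)\le2.
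\]
\end{theorem}

We will prove it in a functional form.

\begin{definition}
A function $f\colon\Bn\to\RR$ is \emph{admissible} if for each $x\in\Bn$ there is $\alpha(x)\in\RR_+^n$ with $|\alpha(x)|\le1$ such that
\[
 f(x)-f(y)\le d_{\alpha(x)}(x,y)\quad\text{for all }y\in\Bn.
\]
\end{definition}

Admissible functions satisfy $|f(x)-f(y)|\le\sqrt{d_H(x,y)}$. They remain admissible when some coordinates are fixed or dummy coordinates are added.

\begin{theorem}\label{T:functional}
If $\pi$ is as in Theorem \ref{T:main} and $f$ is admissible, then
\[
 \pi\big(\exp((f-\pi(f))^2/\Psi_n^C)\big)\le2.
\]
\end{theorem}

A convex $1$-Lipschitz function on $\RR^n$ is admissible: take for $\alpha(x)$ the absolute values of the coordinates of a subgradient at $x$. Markov's inequality therefore gives the next statement.

\begin{corollary}\label{C:convex}
If $\pi$ is as in Theorem \ref{T:main} and $f\colon\RR^n\to\RR$ is convex and $\ell$-Lipschitz for the Euclidean distance, then for all $t>0$,
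\[
 \pi\big(|f-\pi(f)|\ge t\big)\le2\exp\Big(-\frac{t^2}{\Psi_n^C\ell^2}\Big).
\]
\end{corollary}

\begin{remark}
For vectors $a_0,\ldots,a_n$ in a real normed space, Corollary \ref{C:convex} applies to $f(x)=\|a_0+\sum_ix_ia_i\|$ with $\ell^2=\sup_{\|\varphi\|_*\le1}\sum_{i\ge1}\varphi(a_i)^2$. For Hermitian matrices with the operator norm this is $\sup_{|u|=1}\sum_{i\ge 1}\langle a_iu,u\rangle^2$. It never exceeds the parameter $\|\sum_{i\ge1}a_i^2\|$ of matrix bounded-difference inequalities, and it can be smaller by a factor comparable to the size of the matrices.
\end{remark}

Recall that a measure supported on a slice $\{\sum_ix_i=k\}$ is \emph{strongly log-concave} if its generating polynomial and all its nonzero partial derivatives are log-concave on the positive orthant. Conditioned determinantal measures have this property, but it does not suffice for Theorem \ref{T:main}.

\begin{proposition}\label{P:counterexample}
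For every $b\ge1$ there is a strongly log-concave measure on $\mathcal B_{3b}$ for which \eqref{eq:CDI} fails whenever $1\le\Theta<\sqrt{b/(5\log(2b+2))}$.
\end{proposition}

\begin{remark}
In \cite[Section 4]{AP} it is shown that an $R$-stable generator yields \eqref{eq:CDI} with $\Theta=40R+4$, and that the base-exchange walk of \cite{CGM} may have a large stability constant. For the measure in Proposition \ref{P:counterexample} the stability constant of \emph{every} reversible flip-swap generator is thus at least of order $\sqrt{n/\log n}$.
\end{remark}

\section{A covariance estimate}\label{S:covariance}
A determinantal measure whose kernel is an orthogonal projection will be called a \emph{projection measure}. We write $f$ for $f(X)$ and use the convention $0/0=0$. Theorems \ref{T:main} and \ref{T:functional} are consequences of the following bound.

\begin{proposition}\label{P:covariance}
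If the law of $X$ is a projection measure on $\Bn$ and $f$ is admissible, then
\[
 \sum_{i=1}^n\frac{\Cov(f,X_i)^2}{\Var X_i}\le\Psi_n^C.
\]
\end{proposition}

To prove it we follow the left-hand side while the coordinates are revealed in a random order. Since conditioning removes coordinates, we allow $X$ to be indexed by any set $I\subset[n]$. Its law is a projection measure on $\{0,1\}^I$ with kernel $P$, and $f$ is admissible on $\{0,1\}^I$ with weights $\alpha$.

For $R\subset I$ let $\cF_R$ be the $\sigma$-field generated by $(X_i)_{i\notin R}$, so that $R$ is the set of hidden coordinates. The symbols $\EE_R$, $\Var_R$, $\Cov_R$ refer to conditioning on $\cF_R$. The conditional law of $(X_i)_{i\in R}$ is again a projection measure (see Lemma \ref{L:projection}). We abbreviate $R\cup\{i\}$ and $R\setminus\{i\}$ to $R+i$ and $R-i$. For $i\in R$ put
\[
 v_i^R=\Var_RX_i,\qquad g_i^R=\Cov_R(f,X_i)/v_i^R,
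\]
and let $v_i=v_i^I$, $g_i=g_i^I$. If $v_i^R>0$, then $g_i^R$ is the difference between the conditional means of $f$ given $X_i=1$ and given $X_i=0$. By the stochastic covering property, which follows from the SRP \cite{PP}, these two conditional laws can be coupled so as to differ in at most two coordinates. Hence
\begin{equation}\label{eq:g-bounded}
 |g_i^R|\le2.
\end{equation}

For $i\ne j$ and $a,b\in\{0,1\}$, conditionally on $\cF_{R+i+j}$, let $q_{ab}$ be the probability of the event $\{X_i=a,X_j=b\}$ and let $h_{ab}$ be the mean of $f$ on this event. Set
\begin{equation}\label{eq:tau-H}
 \tau_{ij}=\Big(\sum_{a,b}q_{ab}^{-1}\Big)^{-1},\qquad H_{ij}=h_{11}-h_{10}-h_{01}+h_{00}.
\end{equation}
If some $q_{ab}$ vanishes, then $\tau_{ij}=0$ and $h_{ab}$ is chosen arbitrarily.

We write $\EE^s$ for the expectation under which $R$ is random, independent of $X$, and contains the elements of $I$ independently with probability $s$. Fix $\varepsilon\in(0,1]$, let $p=2+\varepsilon$ and define
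\[
 N(s)=\sum_i\EE^s\big[v_i^{R+i}|g_i^{R+i}|^p\big],\qquad M(s)=\sum_{i\ne j}\EE^s\big[\tau_{ij}|H_{ij}|^p\big].
\]
Both are polynomials in $s$, and $N(1)=\sum_iv_i|g_i|^p$. Finally, let
\[
 L=4(1+\log n),\qquad\cE=\sum_{i\in I}\Big(\EE\alpha_i(X)^2+\frac1n\Big).
\]

\begin{proposition}\label{P:recursion}
For all $\sigma,\delta\in(0,1)$,
\begin{multline}\label{eq:recursion}
 N(1)^{1/p}\le\Big(L^\varepsilon\int_0^1N(s)\,ds\Big)^{1/p}+\Big(2L^\varepsilon\int_0^\sigma N(s)\,ds\Big)^{1/p}+4\big(\sigma^{-\varepsilon/2}N(\sigma)\big)^{1/p}\\
 +3\Big((\delta/\sigma)^{\varepsilon/2}\Big(\frac{2N(\sigma)}{\sigma}+M(\sigma)\Big)\Big)^{1/p}+\Big(\frac{CL\cE}{\sigma^2\delta^2}\Big)^{1/p}.
\end{multline}
\end{proposition}

\begin{proposition}\label{P:second-order}
For all $s\in(0,1)$ we have $M(s)\le C\big(3N(s)/s-N'(s)\big)$.
\end{proposition}

\begin{remark}
These inequalities say that $N(s)$ cannot decay like a power of $s$ unless $N(1)$ is controlled by the last term of \eqref{eq:recursion}. Two features matter. The first term has a constant close to $1$. The fourth term can be made small by decreasing $\delta$, and this is the reason for taking $p>2$.
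\end{remark}

\section{Proofs of the results of Section \ref{S:results}}\label{S:results-proofs}
We use the following standard facts, see \cite{Ly,HKPV}. Let $X$ be determinantal with kernel $K$. Then $(1-X_i)_i$ is determinantal with kernel $\Id-K$, and every sum $\sum_{i\in S}X_i$ is distributed as a sum of independent Bernoulli variables. If $K=VV^*$, where $V$ has $k$ orthonormal columns, then $X$ has exactly $k$ ones and $\PP(X=x)=|\det V_x|^2$, where $V_x$ consists of the rows of $V$ indexed by $x$. Consequently, for a diagonal matrix $W$ with positive entries $w_i$, the tilted law proportional to $\PP(X=x)\prod_{i\in x}w_i$ is the projection measure with kernel
\begin{equation}\label{eq:tilted-kernel}
 W^{1/2}V(V^*WV)^{-1}V^*W^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:functional}]
Let $\|\xi\|_{\psi_2}=\inf\{u>0\colon\EE e^{\xi^2/u^2}\le2\}$. Universal constants, $\log n$ and $\Psi_{2n}$ are all at most $\Psi_n^C$, so it is enough to show that $\|f-\pi(f)\|_{\psi_2}\le\Psi_n^C$.

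Suppose first that $\pi$ is a projection measure. Let $X\sim\pi$, let $B$ be an independent Brownian motion in $\RR^n$, and let $(\mathcal Z_t)$ be the filtration generated by the processes $Z_i(t)=t(X_i-\frac12)+B_i(t)$, $i\le n$. By Bayes' formula the law of $X$ given $\mathcal Z_t$ is proportional to $e^{\langle Z(t),x\rangle}\pi(x)$, so it is a projection measure. This is the stochastic localization of $\pi$, and the martingale $f_t=\EE[f\,|\,\mathcal Z_t]$ satisfies
\[
 df_t=\sum_i\Cov(f,X_i\,|\,\mathcal Z_t)\,d\widetilde B_i(t),
\]
where $\widetilde B_i(t)=Z_i(t)-\int_0^t\EE[X_i-\frac12\,|\,\mathcal Z_u]\,du$ is the innovation Brownian motion (cf.\ \cite{ES}). By Proposition \ref{P:covariance} the quadratic variation of $f_t$ up to time $T=8\log n$ is at most $T\Psi_n^C$. Hence $\|f_T-\pi(f)\|_{\psi_2}\le\Psi_n^C$.

Put $\widehat X_i=\ind{Z_i(T)>0}$. The variable $d_H(X,\widehat X)$ is binomial with success probability at most $e^{-T/8}=1/n$, so $\EE\exp(d_H(X,\widehat X))\le e^{e-1}$. Since $\xi=f(X)-f(\widehat X)$ satisfies $\xi^2\le d_H(X,\widehat X)$, we get $\|\xi\|_{\psi_2}\le C$. As $f-f_T=\xi-\EE[\xi\,|\,\mathcal Z_T]$, also $\|f-f_T\|_{\psi_2}\le C$. This settles the case of projection measures.

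A measure with a general kernel $K$ is the marginal on the first $n$ coordinates of the projection measure on $\mathcal B_{2n}$ with kernel
\[
 \begin{pmatrix}K&\sqrt{K-K^2}\\ \sqrt{K-K^2}&\Id-K\end{pmatrix},
\]
so the theorem holds for it too. By \eqref{eq:tilted-kernel}, this representation also shows that tilts of determinantal measures are determinantal.

Finally, let $\pi=\mu(\,\cdot\,|\sum_ix_i=k)$ with $\mu$ determinantal. Tilting $\mu$ by $w^{\sum_ix_i}$ does not change $\pi$. The law of $\sum_ix_i$ under $\mu$ is log-concave, so a suitable $w>0$ makes $k$ its mode. We may therefore assume that $\pi\le(n+1)\mu$. Then $\pi(\exp((f-\mu(f))^2/\Psi_n^C))\le2n+2$, and Jensen's inequality gives $\|f-\mu(f)\|_{\psi_2}^2\le\Psi_n^C\log_2(2n+2)$ under $\pi$. Centering at $\pi(f)$ at most doubles the norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The function $f=d_T(\cdot,A)$ is admissible. Indeed, if $\alpha$ attains the supremum at $x$, then $f(x)-f(y)\le d_\alpha(x,A)-d_\alpha(y,A)\le d_\alpha(x,y)$. Let $m=\pi(f)$ and let $\Theta=\Psi_n^C$ be the constant of Theorem \ref{T:functional}. Since $f$ vanishes on $A$, that theorem gives $\pi(A)e^{m^2/\Theta}\le2$. Using $f^2\le2m^2+2(f-m)^2$ we obtain $\pi(e^{f^2/2\Theta})\le4/\pi(A)$. Hence $\pi(e^{f^2/4\Theta})\le2/\sqrt{\pi(A)}\le2/\pi(A)$.
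\end{proof}

\begin{proof}[Proof of Proposition \ref{P:counterexample}]
Let $m(x)=x_1+\ldots+x_b$, and let $\pi(x)$ be proportional to $\binom{b}{m(x)}^{-1}$ on the set of $x\in\mathcal B_{3b}$ with $2b$ ones. Up to normalization, the generating polynomial of $\pi$ is the polarization of
\[
 \sum_{m=0}^b\binom{2b}{m}y^mz^{2b-m}
\]
in which $y$ is split into $b$ variables and $z$ into $2b$ variables. We use three results of Br\"and\'en and Huh \cite{BH}. A bivariate form whose nonnegative coefficients are ultra log-concave without internal zeros is Lorentzian, polarization preserves Lorentzian polynomials, and Lorentzian polynomials are strongly log-concave. Thus $\pi$ is strongly log-concave.

Under $\pi$ the variable $m$ has the law of a binomial variable $S$ with parameters $(2b,1/2)$ conditioned on $S\le b$. The set $A=\{m=b\}$ therefore has measure at least $1/(b+1)$. Taking $\alpha$ proportional to the indicator of $[b]\setminus x$ we see that $d_T^2(x,A)\ge b-m(x)$. For $\Theta\ge1$ it follows that
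\[
 \pi\big(e^{d_T^2(\cdot,A)/\Theta}\big)\ge\EE\big[e^{(b-S)/\Theta}\,\big|\,S\le b\big]\ge\EE e^{(b-S)/\Theta}=\cosh^{2b}\Big(\frac1{2\Theta}\Big)\ge e^{b/(5\Theta^2)}.
\]
So \eqref{eq:CDI} forces $b/(5\Theta^2)\le\log(2b+2)$.
\end{proof}

\section{Proofs of the results of Section \ref{S:covariance}}\label{S:covariance-proofs}
We first deduce Proposition \ref{P:covariance} from Propositions \ref{P:recursion} and \ref{P:second-order}. The remaining subsections establish these two propositions.

\subsection{Proposition \ref{P:covariance}}

\begin{proof}[Proof of Proposition \ref{P:covariance}]
Here $I=[n]$. By \eqref{eq:g-bounded} the sum to be estimated is at most $n$, so we may assume that $n$ is large. Set
\[
 \gamma=\frac{(\log\log n)^{2/3}}{(\log n)^{1/3}}<1,\qquad\varepsilon=\frac{\gamma}{4\log L}.
\]
Since $\sum_iX_i$ is constant, $v_i^{\{i\}}=0$. Together with \eqref{eq:g-bounded} this gives $N(s)\le2n^2s$. Hence $s^{-\gamma}N(s)$ attains its maximum over $(0,1]$ at some point $t$, and
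\begin{equation}\label{eq:extremal}
 N(st)\le s^\gamma N(t)\quad\text{for all }s\in(0,1].
\end{equation}
Let $\sigma_0\in(0,1/2)$ be a number to be fixed below. By Proposition \ref{P:second-order} and \eqref{eq:extremal}, the integral of $M$ over $[\sigma_0t,2\sigma_0t]$ is at most $CN(t)$. So there is $\sigma\in[\sigma_0,2\sigma_0]$ with
\begin{equation}\label{eq:good-sigma}
 \sigma tM(\sigma t)\le CN(t).
\end{equation}
Take $\delta=\sigma^{1+4/\varepsilon}$, so that $(\delta/\sigma)^{\varepsilon/2}=\sigma^2$.

Choose a random set of coordinates with density $t$ and condition on the values of $X$ outside it. Apply Proposition \ref{P:recursion} to the resulting projection measure and to the restriction of $f$. The quantities $N(s)$, $M(s)$ and $\cE$ of this conditioned system are random. Their expectations are $tN(st)$, $t^2M(st)$ and at most $2t$, respectively. We take $L^p$ norms in \eqref{eq:recursion}, use Minkowski's inequality and divide by $t^{1/p}$. In view of \eqref{eq:extremal} and \eqref{eq:good-sigma} the result is
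\[
 N(t)^{1/p}\le\Big[\Big(\frac{L^\varepsilon}{1+\gamma}\Big)^{1/p}+(2L^\varepsilon\sigma)^{1/p}+4\sigma^{(\gamma-\varepsilon/2)/p}+C\sigma^{1/p}\Big]N(t)^{1/p}+\Big(\frac{CL}{\sigma^2\delta^2}\Big)^{1/p}.
\]
We have $L^\varepsilon=e^{\gamma/4}$, $1+\gamma\ge e^{\gamma/2}$, $\varepsilon\le\gamma$ and $p\le3$. The first term in the bracket is therefore at most $e^{-\gamma/12}\le1-\gamma/24$. The other three add up to at most $C_1\sigma^{\gamma/6}$, with a universal $C_1\ge1$. For $2\sigma_0=(\gamma/48C_1)^{6/\gamma}$ the bracket is at most $1-\gamma/48$, whence
\[
 N(t)\le Q:=\frac{CL}{\gamma^3\sigma^2\delta^2},\qquad\log Q\le\frac{C\log(2/\gamma)\log L}{\gamma^2}\le C\log\Psi_n.
\]
By the choice of $t$,
\[
 N(1)\le t^{-\gamma}N(t)=N(t)^{1-\gamma}\big(N(t)/t\big)^\gamma\le Q\,(2n^2)^\gamma.
\]
Separating the indices with $|g_i|\le n^{-1/2}$ we get $\sum_iv_ig_i^2\le1+n^{\varepsilon/2}N(1)$. Since $n^\gamma=\Psi_n$, the proposition follows.
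\end{proof}

\subsection{The random projection}
We return to a general index set $I$. Let $k$ be the rank of $P$. We may assume that $0<k<|I|$, since otherwise $X$ is constant. Write $P=VV^*$, where $V$ has $k$ orthonormal columns.

For $x$ in the support of $X$ let $\Pi(x)$ be the projection onto the range of $P$ along $\operatorname{span}\{e_i\colon i\notin x\}$. Explicitly, $\Pi(x)u=VV_x^{-1}(u_i)_{i\in x}$. We write $\Pi=\Pi(X)$ and note that $P\Pi=\Pi$ and $\Pi P=P$.

The letter $S$ will range over subsets of $I$ of size $k-1$. Let $\psi_S(j)$ be the determinant of the matrix formed by the $j$-th row of $V$ followed by $V_S$. It vanishes for $j\in S$, and $|\psi_S(j)|^2=\PP(X=S+j)$ otherwise. We have $\Pi_{ji}(x)=0$ if $i\notin x$, and by Cramer's rule $\Pi_{ji}(S+i)=\psi_S(j)/\psi_S(i)$. Hence for every function $F$,
\begin{equation}\label{eq:cliques}
 \EE[F\,\Pi_{ji}]=\sum_SF(S+i)\psi_S(j)\overline{\psi_S(i)}.
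\end{equation}
Moreover, for $i\ne j$,
\begin{equation}\label{eq:support}
 \Pi_{ji}=0\quad\text{unless}\quad X_i=1,\ X_j=0.
\end{equation}

\begin{lemma}\label{L:projection}
Let $G^R=\EE_R\Pi$ and let $P^R$ be the $R\times R$ block of $G^R$.
\begin{enumerate}
\item[(a)] $P^R$ is an orthogonal projection and is a kernel of the law of $(X_i)_{i\in R}$ given $\cF_R$. Moreover, $\EE\Pi=P$.
\item[(b)] $\Cov_R(\Pi_{ji},X_l)=G^R_{jl}\,(\ind{l=i}-G^R_{li})$ for all $i,j,l\in I$.
\item[(c)] $\EE|\tr Z(\Pi-P)|^2\le\|(\Id-P)ZP\|_{HS}^2$ for every complex matrix $Z$.
\item[(d)] The random projection associated with $(1-X_i)_i$ and the kernel $\Id-P$ is $\Id-\Pi^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ in the support, the derivative of $\det((\Id+zZ)V)_x$ at $z=0$ equals $\det V_x\cdot\tr Z\Pi(x)$. For a positive diagonal matrix $W$ the Cauchy--Binet formula gives
\[
 \sum_x\Big(\prod_{i\in x}w_i\Big)\overline{\det V_x}\,\det((\Id+zZ)V)_x=\det\big(V^*W(\Id+zZ)V\big).
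\]
Comparing the terms linear in $z$, we find that the mean of $\Pi$ under the law tilted by $W$ is $G_W=V(V^*WV)^{-1}V^*W$. In particular $\EE\Pi=P$. Differentiating in $\log w_l$ shows that the tilted covariance of $\Pi$ and $X_l$ is $G_We_le_l^*(\Id-G_W)$.

Given an atom of $\cF_R$, take $w_i=1$ on $R$, $w_i=u$ on the revealed ones and $w_i=1/u$ on the revealed zeros. As $u\to\infty$ the tilted law converges to the conditional law, which proves (b). The kernel \eqref{eq:tilted-kernel} equals $W^{1/2}G_WW^{-1/2}$, so it has the same $R\times R$ block as $G_W$. Any limit point of these kernels is an orthogonal projection whose diagonal entries outside $R$ are $0$ or $1$. It is thus block diagonal with respect to $R$ and $I\setminus R$, which proves (a).

For (c) compare the coefficients of $z\bar z$ in
\[
 \sum_x|\det((\Id+zZ)V)_x|^2=\det\big(V^*(\Id+zZ)^*(\Id+zZ)V\big).
\]
On the left the coefficient is at least $\EE|\tr Z\Pi|^2$. On the right it is
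\[
 \|ZV\|_{HS}^2-\|V^*ZV\|_{HS}^2+|\tr V^*ZV|^2=\|(\Id-P)ZP\|_{HS}^2+|\tr ZP|^2.
\]
Finally, the projection $\Id-\Pi^*$ has range $\ker P$ and kernel $\operatorname{span}\{e_i\colon i\in X\}$, which gives (d).
\end{proof}

We record three consequences. First, by (a), for distinct $i,j\in R$,
\begin{equation}\label{eq:row-sum}
 \Cov_R(X_i,X_j)=-|P^R_{ij}|^2,\qquad\sum_{l\in R-i}|P^R_{il}|^2=v_i^R.
\end{equation}
For any family of random variables $\phi(R)$ we have $\EE^s\phi(R+j)=s^{-1}\EE^s[\ind{j\in R}\phi(R)]$. With the notation $c_{ij}=P^{R+i+j}_{ji}$, the second identity in \eqref{eq:row-sum} therefore gives
\begin{equation}\label{eq:sum-rule}
 \sum_{j\colon j\ne i}\EE^s\big[|c_{ij}|^2\phi(R+i+j)\big]=\frac1s\,\EE^s\big[v_i^{R+i}\phi(R+i)\big].
\end{equation}

Second, let $A\subset\{0,1\}^I$ depend only on the coordinates outside $R$. For $b\in\CC^R$ write $b\cdot\psi_S=\sum_{j\in R}b_j\psi_S(j)$. By \eqref{eq:cliques} and (a),
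\begin{equation}\label{eq:frame}
 \sum_{S\in A}|b\cdot\psi_S|^2=\EE\Big[\ind{X\in A}\sum_{j,l\in R}b_jP^R_{jl}\overline{b_l}\Big]\le\PP(X\in A)\,|b|^2.
\end{equation}

Third, \eqref{eq:frame} with $R=I$ says that the matrix $(\psi_S(j))$ has operator norm at most one. By \eqref{eq:cliques} and (d), for every $F$ and $i$,
\begin{equation}\label{eq:bessel}
 \sum_{j\ne i}\big|\EE[F\,\Pi_{ji}]\big|^2\le\EE\big[X_i|F|^2\big],\qquad\sum_{j\ne i}\big|\EE[F\,\overline{\Pi_{ij}}]\big|^2\le\EE\big[(1-X_i)|F|^2\big].
\end{equation}

For a set $\cA$ of ordered pairs of distinct indices define the centered random variables
\[
 Y_i^\cA=\re\sum_{j\colon(i,j)\in\cA}P_{ij}\big(\Pi_{ji}-\overline{\Pi_{ij}}\big).
\]
If $\cA$ contains all such pairs, we may add to the sum the term $j=i$, which vanishes. In that case
\begin{equation}\label{eq:all-pairs}
 Y_i^\cA=(P\Pi)_{ii}-\overline{(\Pi P)_{ii}}=X_i-\EE X_i.
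\end{equation}
For a vector $u=(u_i)$ vanishing where $v_i$ does, let
\[
 \|u\|_r=\Big(\sum_iv_i|u_i/v_i|^r\Big)^{1/r},\qquad\|u\|_\infty=\max_i|u_i/v_i|.
\]
With this notation $N(1)^{1/p}=\|(\Cov(f,X_i))_i\|_p$.

We will twice use the Riesz--Thorin theorem in the following form. A linear map between finite-dimensional real function spaces, with norm $A_2$ from $L^2$ to $L^2$ and $A_\infty$ from $L^\infty$ to $L^\infty$, has norm at most $(A_2^2A_\infty^\varepsilon)^{1/p}$ from $L^p$ to $L^p$. No additional constant appears for real scalars, because complexification changes neither $A_2$ nor $A_\infty$.

\begin{lemma}\label{L:hidden}
For every $\cA$ and $\sigma\in(0,1]$,
\[
 \big\|\big(\EE^\sigma\Cov_R(f,Y_i^\cA)\big)_i\big\|_p^p\le2L^\varepsilon\int_0^\sigma N(s)\,ds.
\]
The factor $2$ can be omitted if $\cA$ contains no pair together with its reverse.
\end{lemma}

\begin{proof}
Write $Y_i=Y_i^\cA$. Russo's formula $\frac{d}{ds}\EE^s\phi(R)=\sum_l\EE^s[\phi(R+l)-\phi(R-l)]$ and the law of total covariance give, for real functions $F_1,F_2$,
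\begin{equation}\label{eq:cov-identity}
 \EE^\sigma\Cov_R(F_1,F_2)=\int_0^\sigma\sum_l\EE^s\frac{\Cov_{R+l}(F_1,X_l)\Cov_{R+l}(F_2,X_l)}{v_l^{R+l}}\,ds.
\end{equation}
By an \emph{array} we mean a family $a=(a_l^R)_{l\in R\subset I}$ of real random variables such that $a_l^R$ is $\cF_R$-measurable and vanishes when $v_l^R=0$. Equip arrays with the $L^r$ norms $(\int_0^\sigma\sum_l\EE^s[v_l^{R+l}|a_l^{R+l}|^r]\,ds)^{1/r}$ and set
\[
 (Ta)_i=\int_0^\sigma\sum_l\EE^s\big[a_l^{R+l}\Cov_{R+l}(Y_i,X_l)\big]\,ds.
\]
By \eqref{eq:cov-identity} the vector in the lemma is $Tg$. It suffices to show that $T$ has $L^2$ norm at most $\sqrt2$ (at most $1$ in the special case) and $L^\infty$ norm at most $L$.

\emph{The $L^2$ bound.} For $\theta\in\RR^I$ let $B_{ij}=\theta_iP_{ij}\ind{(i,j)\in\cA}$ and $Z=B-B^*$. Then $\sum_i\theta_iY_i=\re\tr Z\Pi$. As $Z$ is skew-Hermitian, its blocks $(\Id-P)ZP$ and $PZ(\Id-P)$ have equal norms. By Lemma \ref{L:projection}(c) and \eqref{eq:row-sum},
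\[
 \Var\Big(\sum_i\theta_iY_i\Big)\le\frac12\|Z\|_{HS}^2\le2\|B\|_{HS}^2\le2\sum_iv_i\theta_i^2.
\]
In the special case $B$ and $B^*$ have disjoint supports, so $\frac12\|Z\|_{HS}^2=\|B\|_{HS}^2$ and the factor $2$ disappears. By the Cauchy--Schwarz inequality and \eqref{eq:cov-identity}, $\sum_i\theta_i(Ta)_i$ is at most the $L^2$ norm of $a$ times the standard deviation of $\sum_i\theta_iY_i$. The bound follows by duality.

\emph{The $L^\infty$ bound.} Fix $i$, a deterministic set $R$, and $b\in\CC^{I-i}$ with $|b|^2\le v_i$. We claim that $U=\sum_{j\ne i}b_j\Pi_{ji}$ satisfies
\begin{equation}\label{eq:l1-claim}
 \EE\sum_{l\in R}|\Cov_R(U,X_l)|\le2v_i.
\end{equation}
Put $\zeta_l=\sum_jb_jG^R_{jl}$ for $l\in R$. By Lemma \ref{L:projection}(b), $\Cov_R(U,X_l)=-\zeta_lG^R_{li}$ for $l\ne i$. Let $A$ be the subcube corresponding to an atom of $\cF_R$. On this atom $\zeta$ is constant, and by \eqref{eq:cliques},
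\[
 \PP(X\in A)|\zeta|^2=\sum_{S\in A}(b\cdot\psi_S)\overline{(\zeta\cdot\psi_S)}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:frame}, applied to $\zeta$, yield
\begin{equation}\label{eq:zeta}
 \PP(X\in A)|\zeta|^2\le\sum_{S\in A}|b\cdot\psi_S|^2.
\end{equation}

Suppose that $i\in R$. Summing \eqref{eq:zeta} over all atoms and using \eqref{eq:frame} gives $\EE|\zeta|^2\le|b|^2\le v_i$. Also $\EE\sum_{l\in R-i}|G^R_{li}|^2=\EE v_i^R\le v_i$. So the terms $l\ne i$ contribute at most $v_i$ to \eqref{eq:l1-claim}. The term $l=i$ contributes at most $(v_i\,\EE|U-\EE U|^2)^{1/2}\le v_i$, by Lemma \ref{L:projection}(c).

Suppose now that $i\notin R$. Then $G^R_{li}=X_iP^{R+i}_{li}/P^{R+i}_{ii}$ by \eqref{eq:support}, so
\[
 \EE\sum_{l\in R}|G^R_{li}|^2=\EE\frac{X_iv_i^{R+i}}{(P^{R+i}_{ii})^2}\le\EE\big[1-P^{R+i}_{ii}\big]=1-P_{ii}.
\]
Summing \eqref{eq:zeta} over the atoms on which $X_i=1$, and using \eqref{eq:frame} with $I-i$ in place of $R$, gives $\EE[X_i|\zeta|^2]\le P_{ii}|b|^2$. The left-hand side of \eqref{eq:l1-claim} is thus at most $\sqrt{P_{ii}(1-P_{ii})}\,|b|\le v_i$. This proves the claim.

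By Lemma \ref{L:projection}(d), the bound \eqref{eq:l1-claim} also holds for $U=\sum_{j\ne i}b_j\overline{\Pi_{ij}}$. Taking $b_j=P_{ij}\ind{(i,j)\in\cA}$ we obtain $\EE\sum_{l\in R}|\Cov_R(Y_i,X_l)|\le4v_i\ind{R\ne\emptyset}$. Therefore
\[
 \int_0^\sigma\sum_l\EE^s|\Cov_{R+l}(Y_i,X_l)|\,ds\le4v_i\int_0^1\frac{\min(1,ns)}{s}\,ds=Lv_i.\qedhere
\]
\end{proof}

\subsection{Proposition \ref{P:second-order}}
We need two inequalities involving only a pair of coordinates $i\ne j$. We work conditionally on $\cF_{R+i+j}$, use the notation \eqref{eq:tau-H}, and omit the subscripts of $c_{ij}$, $\tau_{ij}$, $H_{ij}$. A tilde replaces the superscript $R+i+j$, as in $\tilde v_i$ and $\tilde g_i$. By \eqref{eq:row-sum}, $q_{10}q_{01}-q_{00}q_{11}=|c|^2$. For $b\in\{0,1\}$ let
\[
 \lambda_b=\frac{q_{0b}q_{1b}}{q_{0b}+q_{1b}},\qquad d_b=h_{1b}-h_{0b}.
\]
Define
\[
 F_i=\frac{q_{00}}{q_{00}+q_{10}}\,d_0+\frac{q_{11}}{q_{01}+q_{11}}\,d_1,
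\]
and let $F_j$ be given by the same formula with the roles of $i$ and $j$ exchanged. Finally, set
\[
 \rho=\min\Big(1,\frac{|c|}{\sqrt{\tilde v_i\tilde v_j}}\Big),\qquad\Xi=|c|^2\big(|\tilde g_i|^p+|\tilde g_j|^p\big)+\tau|H|^p.
\]

\begin{lemma}\label{L:two}
There is a universal constant $c_0>0$ such that
\begin{equation}\label{eq:two-a}
 \lambda_0|d_0|^p+\lambda_1|d_1|^p\ge\tilde v_i|\tilde g_i|^p+c_0\tau|H|^p-|c|^2\big(2|\tilde g_i|^p+|\tilde g_j|^p\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:two-b}
 |c|\,|h_{10}-h_{01}-F_i+F_j|\le3(|c|\rho)^{\varepsilon/p}\,\Xi^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
If $\tilde v_i\tilde v_j=0$, then $c=\tau=0$ and both statements are equalities. Otherwise negative correlation gives
\begin{equation}\label{eq:q-lower}
 q_{10}q_{01}\ge\max(|c|^2,\tilde v_i\tilde v_j)>0,
\end{equation}
and by continuity we may assume that $q_{00},q_{11}>0$ as well.

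Let $\lambda=\lambda_0+\lambda_1$ and $m_i=(\lambda_0d_0+\lambda_1d_1)/\lambda$, and define $m_j$ symmetrically. Since $H=d_1-d_0$ and $\tau=\lambda_0\lambda_1/\lambda$,
\begin{equation}\label{eq:d-m}
 d_0=m_i-\tau H/\lambda_0,\qquad d_1=m_i+\tau H/\lambda_1.
\end{equation}
The numbers $r_i=|c|^2/\tilde v_i$ and $r_j=|c|^2/\tilde v_j$ are differences of conditional probabilities, so they lie in $[0,1)$. The laws of total variance and covariance with respect to $X_j$ give
\begin{equation}\label{eq:total}
 \lambda=\tilde v_i(1-r_ir_j),\qquad\lambda m_i=\tilde v_i(\tilde g_i+r_i\tilde g_j).
\end{equation}

By Taylor's formula, $|y|^p\ge|m|^p+p|m|^{p-2}m(y-m)+2c_0|y-m|^p$ for all real $y,m$ and $p\in(2,3]$, with a universal $c_0>0$. Combined with \eqref{eq:d-m} this gives
\[
 \lambda_0|d_0|^p+\lambda_1|d_1|^p\ge\lambda|m_i|^p+2c_0\tau|H|^p\,\frac{\lambda_0^{p-1}+\lambda_1^{p-1}}{\lambda^{p-1}}\ge\lambda|m_i|^p+c_0\tau|H|^p.
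\]
By \eqref{eq:total} and convexity,
\[
 \lambda|m_i|^p\ge\tilde v_i|\tilde g_i+r_i\tilde g_j|^p\ge\tilde v_i|\tilde g_i|^p-p|c|^2|\tilde g_i|^{p-1}|\tilde g_j|.
\]
Now \eqref{eq:two-a} follows from Young's inequality.

To prove \eqref{eq:two-b}, put $\beta=\tau(1/q_{01}-1/q_{10})$. The coefficients in the definition of $F_i$ are $\lambda_0/q_{10}$ and $\lambda_1/q_{01}$, and their sum is $1-r_j$. Thus \eqref{eq:d-m} and its analogue for $j$ give
\[
 F_i=(1-r_j)m_i+\beta H,\qquad F_j=(1-r_i)m_j-\beta H,\qquad h_{10}-h_{01}=m_i-m_j+\beta H.
\]
Using \eqref{eq:total} and its analogue for $j$ we get
\[
 h_{10}-h_{01}-F_i+F_j=r_jm_i-r_im_j-\beta H=\frac{r_j(1-r_i)\tilde g_i-r_i(1-r_j)\tilde g_j}{1-r_ir_j}-\beta H.
\]
Since $r_i,r_j\le\rho^2\le\rho$, the left-hand side of \eqref{eq:two-b} is at most $|c|\rho|\tilde g_i|+|c|\rho|\tilde g_j|+|c\beta H|$. Each of the first two terms is at most $(|c|\rho)^{\varepsilon/p}\Xi^{1/p}$, because $\rho\le1$. For the third, note that $|\beta|\le1$ and that, by \eqref{eq:q-lower},
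\[
 \frac{|c\beta|^2}{\tau}=|c|^2|\beta|\,\frac{|q_{10}-q_{01}|}{q_{10}q_{01}}\le\rho^2.
\]
Hence $|c\beta|\le|c|^{\varepsilon/p}(\rho^2\tau)^{1/p}\le(|c|\rho)^{\varepsilon/p}\tau^{1/p}$, and the third term obeys the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:second-order}]
The conditional mean of $v_i^{R+i-j}|g_i^{R+i-j}|^p$ given $\cF_{R+i+j}$ is $\lambda_0|d_0|^p+\lambda_1|d_1|^p$. By Russo's formula, \eqref{eq:two-a} and \eqref{eq:sum-rule},
\[
 -N'(s)=\sum_{i\ne j}\EE^s\big[\lambda_0|d_0|^p+\lambda_1|d_1|^p-\tilde v_i|\tilde g_i|^p\big]\ge c_0M(s)-\frac{3N(s)}{s}.\qedhere
\]
\end{proof}

\subsection{Proposition \ref{P:recursion}}
Fix $\sigma,\delta\in(0,1)$. For $i\ne j$ let
\[
 \omega_{ij}=\EE^\sigma\big[|c_{ij}|^2/v_j^{R+i+j}\big].
\]
By \eqref{eq:sum-rule}, for every $i$,
\begin{equation}\label{eq:omega-sum}
 \sum_{j\colon j\ne i}\omega_{ji}\le1/\sigma.
\end{equation}
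Call an ordered pair $(i,j)$ \emph{light} if $\omega_{ij}\le\delta v_i$, and \emph{heavy} otherwise. Let $\cA_0$ be the set of light pairs, $\cA_1$ the set of heavy pairs whose reverse is light, and $\cA_2$ the set of heavy pairs whose reverse is heavy. Lemma \ref{L:hidden} takes care of $\cA_1$. The other two sets are treated in the following lemmas.

\begin{lemma}\label{L:heavy}
We have $\big\|(\EE[fY_i^{\cA_2}])_i\big\|_p^p\le CL\cE/(\sigma\delta)^2$.
\end{lemma}

\begin{lemma}\label{L:light}
We have
\[
 \big\|\big(\EE^\sigma[(\EE_Rf)Y_i^{\cA_0}]\big)_i\big\|_p\le4\big(\sigma^{-\varepsilon/2}N(\sigma)\big)^{1/p}+3\Big((\delta/\sigma)^{\varepsilon/2}\Big(\frac{2N(\sigma)}{\sigma}+M(\sigma)\Big)\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:recursion}]
By \eqref{eq:all-pairs},
\[
 \Cov(f,X_i)=\Cov(f,Y_i^{\cA_1})+\EE^\sigma\Cov_R(f,Y_i^{\cA_0})+\EE^\sigma\big[(\EE_Rf)Y_i^{\cA_0}\big]+\EE\big[fY_i^{\cA_2}\big].
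\]
Apply the triangle inequality for $\|\cdot\|_p$. The first term is bounded by Lemma \ref{L:hidden} with $1$ in place of $\sigma$ and without the factor $2$, since $\cA_1$ contains no pair together with its reverse. The remaining terms are bounded by Lemmas \ref{L:hidden}, \ref{L:light} and \ref{L:heavy}, respectively.
\end{proof}

In the proofs of the two lemmas we write $J_{ij}(F)=\EE[F(\Pi_{ji}-\overline{\Pi_{ij}})]$. For real $F$ we then have $\EE[FY_i^\cA]=\re\sum_{j\colon(i,j)\in\cA}P_{ij}J_{ij}(F)$.

\begin{proof}[Proof of Lemma \ref{L:heavy}]
Write $i\sim j$ if $(i,j)\in\cA_2$, which is a symmetric relation, and let $D=1/(\sigma\delta)$. If $i\sim j$, then $v_j<\omega_{ji}/\delta$. So \eqref{eq:omega-sum} gives
\begin{equation}\label{eq:degree}
 \sum_{j\colon j\sim i}v_j\le D\quad\text{for all }i.
\end{equation}
Let $u_i=\EE[fY_i^{\cA_2}]$ and $J_{ij}=J_{ij}(f)$. By \eqref{eq:row-sum} and \eqref{eq:cliques},
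\begin{equation}\label{eq:u-J}
 \frac{u_i^2}{v_i}\le\sum_{j\colon j\sim i}|J_{ij}|^2,\qquad|J_{ij}|\le\sum_{S\not\ni i,j}|f(S+i)-f(S+j)|\,|\psi_S(i)|\,|\psi_S(j)|.
\end{equation}
The increments of $f$ here are at most $2$, so by the Cauchy--Schwarz inequality and negative correlation,
\begin{align*}
 |J_{ij}|^2&\le4\,\PP(X_i=1,X_j=0)\,\PP(X_i=0,X_j=1)\\
 &=4\big(\PP(X_i=X_j=0)\,\PP(X_i=X_j=1)+|P_{ij}|^2\big)\le4\big(v_iv_j+|P_{ij}|^2\big).
\end{align*}
With \eqref{eq:degree} this shows that $\|u\|_\infty^2\le4(D+1)\le8D$.

To bound $\|u\|_2$ we use admissibility:
\[
 |f(S+i)-f(S+j)|\le\alpha_i(S+i)+\alpha_i(S+j)+\alpha_j(S+i)+\alpha_j(S+j).
\]
This splits the bound on $|J_{ij}|$ in \eqref{eq:u-J} into four sums. By the Cauchy--Schwarz inequality the squares of the first two are at most $P_{jj}\,\EE[\alpha_i^2(1-X_j)]$ and $(1-P_{jj})\,\EE[\alpha_i^2X_j]$, where $\alpha_i=\alpha_i(X)$. These add up to $\EE[\alpha_i^2|X_j-P_{jj}|]$. The last two sums are handled symmetrically. Hence
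\[
 \|u\|_2^2\le8\sum_i\EE[\alpha_i^2U_i],\qquad\text{where }U_i=\sum_{j\colon j\sim i}|X_j-P_{jj}|.
\]
Fix $i$. Let $S_1$ count the indices $j\sim i$ with $P_{jj}\le1/2$ and $X_j=1$, and let $S_0$ count those with $P_{jj}>1/2$ and $X_j=0$. By \eqref{eq:degree}, $\EE(S_0+S_1)\le2D$ and $U_i\le S_0+S_1+2D$. Each of $S_0,S_1$ is distributed as a sum of independent Bernoulli variables, so
\[
 \EE e^{U_i}\le e^{2D}\big(\EE e^{2S_0}\,\EE e^{2S_1}\big)^{1/2}\le e^{2D+(e^2-1)D}\le e^{9D}.
\]
Thus $\EE(U_i-9D-\log n)_+\le1/n$. As $\alpha_i\le1$, we get $\EE[\alpha_i^2U_i]\le(9D+\log n)\EE\alpha_i^2+1/n$, and so $\|u\|_2^2\le CLD\cE$. The lemma follows from $\|u\|_p^p\le\|u\|_\infty^\varepsilon\|u\|_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:light}]
For an array $a$, as in the proof of Lemma \ref{L:hidden}, and $i\ne j$ define
\[
 \Lambda_{ij}(a)=\EE^\sigma\Big[\ind{i\notin R}\;a_i^{R+i}\Big((1-P_{ii}^{R+i})\,\Pi_{ji}+P_{ii}^{R+i}\,\overline{\Pi_{ij}}\Big)\Big].
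\]
We claim that
\begin{equation}\label{eq:split}
 \EE^\sigma J_{ij}(\EE_Rf)=\Lambda_{ij}(g)-\overline{\Lambda_{ji}(g)}+\EE^\sigma\big[\ind{i,j\notin R}\;c_{ij}\,(h_{10}-h_{01}-F_i+F_j)\big].
\end{equation}
To check this, fix $R$ and condition on $\cF_{R+i+j}$. Both $\Pi_{ji}$ and $\overline{\Pi_{ij}}$ have conditional mean $c_{ij}$. By \eqref{eq:support} the first is supported on $\{(X_i,X_j)=(1,0)\}$ and the second on $\{(X_i,X_j)=(0,1)\}$. We compare the contributions to $J_{ij}(\EE_Rf)$, to $\Lambda_{ij}(g)$ and to $\overline{\Lambda_{ji}(g)}$, in this order.
\begin{itemize}
\item If $i,j\in R$, all three vanish.
\item If $i\notin R$ and $j\in R$, they are $c_{ij}g_i^{R+i}$, $c_{ij}g_i^{R+i}$ and $0$.
\item If $i\in R$ and $j\notin R$, they are $-c_{ij}g_j^{R+j}$, $0$ and $c_{ij}g_j^{R+j}$.
\item If $i,j\notin R$, they are $c_{ij}(h_{10}-h_{01})$, $c_{ij}F_i$ and $c_{ij}F_j$.
\end{itemize}
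This proves \eqref{eq:split}. Accordingly, the vector in the lemma equals $T'g+u$, where
\[
 (T'a)_i=\re\sum_{j\colon(i,j)\in\cA_0}P_{ij}\big(\Lambda_{ij}(a)-\overline{\Lambda_{ji}(a)}\big)
\]
and $u$ comes from the last term of \eqref{eq:split}.

\emph{The main term.} This time we equip arrays with the norms $(\sum_i\EE^\sigma[v_i^{R+i}|a_i^{R+i}|^r])^{1/r}$. Jensen's inequality in $R$ and \eqref{eq:bessel} give
\begin{align*}
 \sum_{j\ne i}|\Lambda_{ij}(a)|^2&\le2\,\EE^\sigma\Big[(a_i^{R+i})^2\Big(X_i(1-P_{ii}^{R+i})^2+(1-X_i)(P_{ii}^{R+i})^2\Big)\Big]\\
 &=2\,\EE^\sigma\big[v_i^{R+i}(a_i^{R+i})^2\big].
\end{align*}
By \eqref{eq:row-sum}, $\|T'a\|_2^2\le4\sum_{i\ne j}|\Lambda_{ij}(a)|^2$, so the $L^2$ norm of $T'$ is at most $\sqrt8$.

If the array $a$ is bounded by one, the conditioning used for \eqref{eq:split} shows that $|\Lambda_{ij}(a)|\le2\EE^\sigma|c_{ij}|$. By \eqref{eq:sum-rule}, $\sum_{j\ne i}\EE^\sigma|c_{ij}|^2\le v_i/\sigma$. Hence
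\[
 |(T'a)_i|\le4\sum_{j\ne i}|P_{ij}|\,\EE^\sigma|c_{ij}|\le4v_i/\sqrt\sigma.
\]
The $L^\infty$ norm of $T'$ is thus at most $4/\sqrt\sigma$, and interpolation yields $\|T'g\|_p\le4(\sigma^{-\varepsilon/2}N(\sigma))^{1/p}$.

\emph{The remainder.} Write $\rho_{ij}$ and $\Xi_{ij}$ for the quantities in Lemma \ref{L:two}. Since $|c_{ij}|\rho_{ij}\le|c_{ij}|^2/\sqrt{\tilde v_i\tilde v_j}$, we have $\EE^\sigma[|c_{ij}|\rho_{ij}]\le\sqrt{\omega_{ij}\omega_{ji}}$. The definition of light pairs, \eqref{eq:row-sum} and \eqref{eq:omega-sum} now give
\begin{equation}\label{eq:small}
 \sum_{j\colon(i,j)\in\cA_0}|P_{ij}|\,\EE^\sigma[|c_{ij}|\rho_{ij}]\le\sqrt{\delta v_i}\sum_{j\ne i}|P_{ij}|\sqrt{\omega_{ji}}\le v_i\sqrt{\delta/\sigma}.
\end{equation}
By \eqref{eq:two-b},
\[
 |u_i|\le3\sum_{j\colon(i,j)\in\cA_0}\EE^\sigma\Big[\big(|P_{ij}||c_{ij}|\rho_{ij}\big)^{\varepsilon/p}\big(|P_{ij}|^2\big)^{1/p}\,\Xi_{ij}^{1/p}\Big].
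\]
The three exponents add up to one. H\"older's inequality, \eqref{eq:small} and \eqref{eq:row-sum} imply
\[
 |u_i|^p\le3^p(\delta/\sigma)^{\varepsilon/2}\,v_i^{p-1}\sum_{j\ne i}\EE^\sigma\Xi_{ij}.
\]
Finally, $\sum_{i\ne j}\EE^\sigma\Xi_{ij}=2N(\sigma)/\sigma+M(\sigma)$ by \eqref{eq:sum-rule}. Dividing by $v_i^{p-1}$ and summing over $i$ bounds $\|u\|_p$ by the second term in the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} R.~Adamczak and B.~Polaczyk, \emph{Concentration inequalities for some negatively dependent binary random variables}, arXiv:2108.12636.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en and T.~M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{CE} Y.~Chen and R.~Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, Proceedings of FOCS 2022.

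\bibitem{CGM} M.~Cryan, H.~Guo and G.~Mousa, \emph{Modified log-Sobolev inequalities for strongly log-concave distributions}, Ann. Probab. \textbf{49} (2021), 506--525.

\bibitem{DW} M.~Derezi\'nski and M.~K. Warmuth, \emph{Reverse iterative volume sampling for linear regression}, arXiv:1806.01969.

\bibitem{El} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem{ES} R.~Eldan and O.~Shamir, \emph{Log concavity and concentration of Lipschitz functions on the Boolean hypercube}, arXiv:2007.13108.

\bibitem{Er} E.~Ercan, \emph{Lorentzian entropy, subgaussian matrix concentration, and sharp functional inequalities for all matroids}, arXiv:2611.00626.

\bibitem{HS} J.~Hermon and J.~Salez, \emph{Modified log-Sobolev inequalities for strong-Rayleigh measures}, Ann. Appl. Probab. \textbf{33} (2023), 1501--1514.

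\bibitem{HKPV} J.~B. Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, \emph{Determinantal processes and independence}, Probab. Surv. \textbf{3} (2006), 206--229.

\bibitem{KL} A.~Kassel and T.~L\'evy, \emph{On the mean projection theorem for determinantal point processes}, arXiv:2203.04628.

\bibitem{KKS} T.~Kaufman, R.~Kyng and F.~Sold\`a, \emph{Scalar and matrix Chernoff bounds from $\ell_\infty$-independence}, Proceedings of SODA 2022.

\bibitem{KS} R.~Kyng and Z.~Song, \emph{A matrix Chernoff bound for strongly Rayleigh distributions and spectral sparsifiers from a few random spanning trees}, Proceedings of FOCS 2018.

\bibitem{Ly} R.~Lyons, \emph{Determinantal probability measures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 167--212.

\bibitem{Pa} D.~Paulin, \emph{The convex distance inequality for dependent random variables, with applications to the stochastic travelling salesman and other problems}, Electron. J. Probab. \textbf{19} (2014), no.~68.

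\bibitem{PP} R.~Pemantle and Y.~Peres, \emph{Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures}, Combin. Probab. Comput. \textbf{23} (2014), 140--160.

\bibitem{SS} H.~Sambale and A.~Sinulis, \emph{Concentration inequalities on the multislice and for sampling without replacement}, J. Theoret. Probab. \textbf{35} (2022), 2712--2737.

\bibitem{Sa} P.-M. Samson, \emph{Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes}, Ann. Probab. \textbf{28} (2000), 416--461.

\bibitem{Ta} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995), 73--205.

\end{thebibliography}
\end{document}
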